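\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
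\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Approximate homomorphisms and spectra of sofic approximations]{Approximate homomorphisms and spectra of sofic approximations of Bernoulli equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes and Kunnawalkam Elayavalli proved that approximate homomorphisms from a countable group to symmetric groups always extend to a sofic approximation of the Bernoulli equivalence relation of their invariant random subgroup. We show that the extension can be chosen to create no new spectrum. Its Koopman representation is the direct sum of a part induced from the non-tempered part of the original sequence and a part weakly equivalent to the regular representation of the relation. This holds for every group and every invariant random subgroup, and for the entire full group at once. We also prove that every strongly convergent sofic sequence of permutation representations has a strongly convergent extension.
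\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work \cite{HKE} of Hayes and Kunnawalkam Elayavalli. Let $G$ be a countable group and let $d_n\to\infty$. Maps $\sigma_n\colon G\to\Sym(d_n)$ are \emph{approximate homomorphisms} if, for all $g,h\in G$, the permutations $\sigma_n(gh)$ and $\sigma_n(g)\sigma_n(h)$ differ at $o(d_n)$ points. Along a free ultrafilter $\omega$ they define a homomorphism $\sigma_\omega$ into an ultraproduct of symmetric groups, and their point stabilizers converge to an invariant random subgroup (IRS) $\Theta$. Let $(X,\mu)$ be the $\Theta$-Bernoulli shift with atomless base and let $\cR$ be its orbit equivalence relation. The main theorem of \cite{HKE} says that $\sigma_\omega$ extends to a sofic approximation $(\rho,\widehat\sigma)$ of $\cR$.

This is a statement about traces. It controls all but $o(d_n)$ of the eigenvalues of the self-adjoint matrices attached to $\cR$. Expansion and ergodicity are governed by the remaining eigenvalues, and these are our subject.

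Let $\cL$ be the Loeb space of the sets $\{1,\dots,d_n\}$. Let $\bC[\cR]$ be the $*$-subalgebra of the von Neumann algebra $L(\cR)$ generated by $L^\infty(X)$ and the full group $[\cR]$. A sofic approximation of $\cR$ has a \emph{Koopman representation} $\kappa$ of $\bC[\cR]$ on $L^2(\cL)$. The subalgebra generated by $G$ and $L^\infty(\Sub(G),\Theta)$ acts on $L^2(\cL)$ before any extension has been chosen. Call a representation of either algebra \emph{tempered} if every element acts with norm at most its norm in $L(\cR)$.

The \emph{non-tempered part} $\cN\subseteq L^2(\cL)$ of $\sigma_\omega$ is the orthogonal complement of the largest tempered subrepresentation of the smaller algebra. We write $\otimes_\Theta$ for the tensor product over $L^\infty(\Sub(G),\Theta)$. If $(\sigma_n)$ is a sofic approximation of $G$, then $\otimes_\Theta$ is the usual tensor product, and $\cN^\perp$ is the largest $G$-invariant subspace weakly contained in the regular representation $\lambda_G$.

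\begin{thm}\label{thm:main}
Let $G$ be a countable group and let $\sigma_n\colon G\to\Sym(d_n)$ be approximate homomorphisms, with $\Theta,X,\cR,\cN$ as above. Then $\sigma_\omega$ extends to a sofic approximation $(\rho,\widehat\sigma)$ of $\cR$ for which
\[
L^2(\cL)=\big(L^2(X)\otimes_\Theta\cN\big)\oplus\cT,
\]
where the first summand is embedded isometrically by $f\otimes\xi\mapsto\rho(f)\xi$, and
\[
\|\kappa(a)|_{\cT}\|=\|a\|_{L(\cR)}\qquad\text{for all }a\in\bC[\cR].
\]
\end{thm}

Outside the regular spectrum, the extension therefore has exactly the spectrum of the relatively independent joining of $X$ and $\cL$, with the same multiplicities. The conclusion is not automatic for extensions of $\sigma_\omega$; see Example \ref{ex:OW}.

The space $L^2(\cL)$ ignores vectors supported on $o(d_n)$ points, as does $\sigma_\omega$ itself. For honest homomorphisms one can ask for control of all vectors. Homomorphisms $\sigma_n$ \emph{converge strongly} if, for every $b\in\bC G$, the norm of $\sigma_n(b)$ on the functions of mean zero tends to $\|\lambda_G(b)\|$. For $x\in[0,1]^{d_n}$ define $\phi_x(i)\in[0,1]^G$ by $\phi_x(i)(g)=x(\sigma_n(g)^{-1}i)$.

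\begin{thm}\label{thm:strong}
Let $G$ be a countable group and let $\sigma_n\colon G\to\Sym(d_n)$ be strongly convergent homomorphisms forming a sofic approximation. Let $X=[0,1]^G$. There are $x_n\in[0,1]^{d_n}$ such that the formula $\rho(f)=(f\circ\phi_{x_n})_{n\to\omega}$, $f\in C(X)$, extends $\sigma_\omega$ to a sofic approximation of $\cR$, and the following holds. For every finite sum $a=\sum_gf_gu_g$ with $f_g\in C(X)$, the matrices $a_n=\sum_g(f_g\circ\phi_{x_n})\sigma_n(g)$ act with norm at most $\|a\|_{L(\cR)}$ on the orthogonal complement of $\rho(L^2(X))$ in the Hilbert space ultraproduct $\prod_{n\to\omega}\ell^2(d_n)$. In particular,
\[
\lim_{n\to\omega}\|a_n\|=\max\big(\|a\|_{B(L^2(X))},\ \|a\|_{L(\cR)}\big),
\]
and no choice of $x_n$ giving a sofic approximation has a smaller limit.
\end{thm}

For $\Theta=\delta_{\{1\}}$, the existence of an extension was known before \cite{HKE}; see \cite{Bow,EL,Pau,Popa}. The closest spectral results we know concern trees. Mohanty, O'Donnell and Paredes \cite{MOP} bound the norm of a random signing of a regular graph in which balls of radius $\gg(\log\log d_n)^2$ contain at most one cycle. O'Donnell and Wu \cite{OW} allow matrix weights. These results control all vectors, but they require tree-like geometry at a prescribed rate. Theorem \ref{thm:main} allows any local geometry, any rate, and any measurable dependence on the labels.

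Strongly convergent permutation representations exist for free groups \cite{BC} and surface groups \cite{MPvH}. Gao, Kunnawalkam Elayavalli and Mj \cite{GKM} construct strongly convergent matrix models for Bernoulli crossed products by exact groups. Theorem \ref{thm:strong} addresses a different problem: the given permutations are kept, and functions must be sent to diagonal matrices. It does not assume exactness.

\subsection*{Comments on the proofs and applications}
As in \cite{Bow,EL,HKE}, the extension comes from labelling the points of $\{1,\dots,d_n\}$. We reveal the labels in many small steps. Before each step, the exceptional eigenvectors created so far span a space of dimension $o(d_n)$, so the next step can be made independent of all of them at once. On the subspace that they generate, the step does not change the spectrum. On its complement, the step is too small to move an eigenvalue far. Proposition \ref{prop:steps} shows that the errors do not accumulate.

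For Theorem \ref{thm:main} the labels are Brownian paths and independence comes from a union bound. For Theorem \ref{thm:strong} we replace the union bound by the solution of the Kadison--Singer problem \cite{MSS}, in the form given in \cite{KLS}. We also borrow ghost operators from coarse geometry \cite{Roe} and the IMS localization formula from the theory of Schr\"odinger operators \cite{CFKS}. Our proofs give no rates of convergence. As an application, optimal spectral gap passes from a sofic approximation of $G$ to the whole full group of $\cR$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:background} introduces Koopman representations and restates Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. Theorem \ref{thm:strong} is proved in Section \ref{sec:strong}, by way of a result on local random matrices over arbitrary spaces of bounded geometry. Section \ref{sec:apps} contains the applications.

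\section{Preliminaries}\label{sec:prelim}

We fix $G$, $(\sigma_n)$ and $\omega$ as in the introduction, and write $[d]=\{1,\dots,d\}$. The norm $\|\cdot\|_2$ on $\bC^{d_n}$ refers to the uniform probability measure, and $\tr$ is the normalized trace. We identify functions with diagonal matrices and permutations with permutation matrices.

The algebra $L^\infty(\cL)$ consists of the uniformly bounded sequences $v_n\in\bC^{d_n}$, modulo those with $\lim_{n\to\omega}\|v_n\|_2=0$. Its Hilbert space completion is $L^2(\cL)$. The metric ultraproduct $\mathcal S_\omega$ of the groups $\Sym(d_n)$ acts unitarily on $L^2(\cL)$. For a self-adjoint element $a$ of a $C^*$-algebra, $a_+$ is its positive part.

\subsection{Preliminaries on IRS's}
Put $S_n(i)=\{g:\sigma_n(g)i=i\}\in\{0,1\}^G$. The IRS $\Theta$ is the limit along $\omega$ of the law of $S_n(i)$ for uniform $i\in[d_n]$. It is a conjugation invariant measure on the space $\Sub(G)$ of subgroups \cite[Section 2.1]{HKE}. Composition with $S_n$ gives an equivariant normal embedding of $L^\infty(\Theta)=L^\infty(\Sub(G),\Theta)$ in $L^\infty(\cL)$.

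Let $(B,\nu)$ be an atomless standard probability space. Following \cite{AGV}, the \emph{$\Theta$-Bernoulli shift} is the space $X$ of pairs $(H,x)\in\Sub(G)\times B^G$ with $x$ constant on each coset $Hg$. Its measure $\mu$ is obtained by sampling $H$ from $\Theta$ and labelling the cosets independently with law $\nu$. The action is
\[
g(H,x)=(gHg^{-1},x(g^{-1}\,\cdot\,)).
\]
Since $\nu$ is atomless, the stabilizer of $(H,x)$ is almost surely $H$. The action does not depend on $(B,\nu)$, up to isomorphism. For $x\in B^{d_n}$ we set
\[
\phi_x(i)=\big(S_n(i),\,(x(\sigma_n(g)^{-1}i))_{g\in G}\big)\in\{0,1\}^G\times B^G.
\]
In Theorem \ref{thm:strong} and its proof the first coordinate is omitted.

\subsection{Preliminaries on induced representations}
Let $E\colon\cA\to\cA_0$ be a conditional expectation of unital $C^*$-algebras, and let $\pi$ be a unital representation of $\cA_0$ on $\cH$. We write $\cA\otimes_E\cH$ for the Hilbert space obtained from the algebraic tensor product and the form
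\[
\ip{b\otimes\xi,c\otimes\eta}=\ip{\pi(E(c^*b))\xi,\eta}.
\]
The algebra $\cA$ acts on it by left multiplication, and $ba\otimes\xi=b\otimes\pi(a)\xi$ for $a\in\cA_0$. If $J$ is a closed ideal with $E(J)\subseteq J$, then
\begin{equation}\label{eq:ind}
\pi(J\cap\cA_0)=0\quad\Longrightarrow\quad J\text{ acts as zero on }\cA\otimes_E\cH,
\end{equation}
because $\|jb\otimes\xi\|^2=\ip{\pi(E(b^*j^*jb))\xi,\xi}$.

\section{Background on Koopman representations and Theorem \ref{thm:main}}\label{sec:background}

The von Neumann algebra $L(\cR)$ is generated by $L^\infty(X)$ and $[\cR]$. It has a faithful normal trace given by $\tau(f\gamma)=\int_{\{\gamma p=p\}}f\,d\mu$.

\begin{defn}
A \emph{sofic approximation} of $\cR$ consists of a normal $*$-homomorphism $\rho\colon L^\infty(X)\to L^\infty(\cL)$ and a homomorphism $\widehat\sigma\colon[\cR]\to\mathcal S_\omega$ such that
\[
\widehat\sigma(\gamma)\rho(f)\widehat\sigma(\gamma)^{-1}=\rho(f\circ\gamma^{-1})
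\]
and the limiting trace of $\rho(f)\widehat\sigma(\gamma)$ is $\tau(f\gamma)$. It \emph{extends} $\sigma_\omega$ if $\widehat\sigma(g)=\sigma_\omega(g)$ for $g\in G$.
\end{defn}

We use the following criterion \cite[Proposition 3.6]{HKE}. Suppose that a map from a $G$-invariant, multiplicatively closed subset of $L^\infty(X)$ with weak$^*$-dense span into $L^\infty(\cL)$ is multiplicative and satisfies, together with $\sigma_\omega$, the two identities above for $\gamma\in G$. Then it extends uniquely to a sofic approximation extending $\sigma_\omega$.

The \emph{Koopman representation} of a sofic approximation is the action of $\bC[\cR]$ on $L^2(\cL)$ given by $\kappa(\sum_kf_k\gamma_k)=\sum_k\rho(f_k)\widehat\sigma(\gamma_k)$. It is well defined. Indeed, if the sum vanishes in $L(\cR)$, then the corresponding matrices tend to zero in normalized Hilbert--Schmidt norm. They have boundedly many nonzero entries in each row, so they annihilate $L^\infty(\cL)$.

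Let $\cA$ be the full $C^*$-crossed product of $L^\infty(X)$ by $G$, with canonical unitaries $u_g$. Let $\lambda\colon\cA\to L(\cR)$ be the natural map, write $\tau$ also for $\tau\circ\lambda$, and put
\[
J=\ker\lambda=\{a\in\cA:\tau(a^*a)=0\}.
\]
An extension of $\sigma_\omega$ gives a representation $\pi$ of $\cA$ on $L^2(\cL)$ which equals $\kappa\circ\lambda$ on finite sums $\sum_gf_gu_g$. Each element of $[\cR]$ is piecewise given by elements of $G$. Hence for each $a\in\bC[\cR]$ there are projections $p_m\in L^\infty(X)$ and finite sums $b_m$ with
\begin{equation}\label{eq:cut}
p_m\uparrow1,\qquad ap_m=\lambda(b_m).
\end{equation}

\begin{lemm}\label{lem:ucp}
An equivariant unital completely positive map $\Phi$ between $G$-$C^*$-algebras extends, by $fu_g\mapsto\Phi(f)u_g$, to a unital completely positive map of full crossed products. If $\Phi$ maps $L^\infty(X)$ to itself, preserves $\mu$, and is $L^\infty(\Theta)$-linear, then $\Phi(J)\subseteq J$.
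\end{lemm}

\begin{proof}
Let $(\varphi,U)$ be a covariant representation of the target. The Stinespring dilation of $\varphi\circ\Phi$ is covariant for the unitaries $f\otimes\xi\mapsto(g\cdot f)\otimes U_g\xi$, and it compresses $fu_g$ to $\varphi(\Phi(f))U_g$. This proves the first claim. For the second, the formula $\tau(fu_g)=\int_{\{g\in H\}}f\,d\mu$ gives $\tau\circ\Phi=\tau$. Now use $\Phi(a)^*\Phi(a)\le\Phi(a^*a)$.
\end{proof}

In particular, the conditional expectation $E_0\colon L^\infty(X)\to L^\infty(\Theta)$ extends to a conditional expectation of $\cA$ onto the full crossed product $\cA_0$ of $L^\infty(\Theta)$ by $G$. The sequence $(\sigma_n)$ alone determines an action of $\cA_0$ on $L^2(\cL)$.

\begin{defn}
A representation of $\cA$ is \emph{tempered} if it annihilates $J$, and a representation of $\cA_0$ is tempered if it annihilates $J\cap\cA_0$. The \emph{non-tempered part} $\cN$ of $\sigma_\omega$ is the closed span of $(J\cap\cA_0)L^2(\cL)$. For a representation $\cK$ of $\cA_0$ we put
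\[
L^2(X)\otimes_\Theta\cK=\cA\otimes_{E_0}\cK.
\]
\end{defn}

The last space is the closed span of the vectors $f\otimes\xi$ with $f\in L^\infty(X)$. For $\cK=L^2(\cL)$ it is the $L^2$-space of the relatively independent joining of $X$ and $\cL$ over $(\Sub(G),\Theta)$.

The lower bound in Theorem \ref{thm:main} is a standard fact of Alon--Boppana type.

\begin{lemm}\label{lem:AB}
For every extension $(\rho,\widehat\sigma)$ of $\sigma_\omega$ there is $\zeta\in L^2(\cL)\ominus\rho(L^2(X))$ with $\ip{\kappa(a)\zeta,\zeta}=\tau(a)$ for all $a\in\bC[\cR]$. Thus $\kappa(a)$ has norm $\|a\|_{L(\cR)}$ on the cyclic subspace of $\zeta$.
\end{lemm}

\begin{proof}
Let $\zeta_n\in\{\pm1\}^{d_n}$ be uniformly random, and let $(f_n)$ represent $\rho(f)$. The variables $\ip{f_n\sigma_n(g)\zeta_n,\zeta_n}$ and $\ip{f_n,\zeta_n}$ have means $\tr(f_n\sigma_n(g))$ and $0$, and variances $O(1/d_n)$. A diagonal choice gives the required identities for all $g\in G$ and a countable weak$^*$-dense set of $f$. Normality and \eqref{eq:cut} give the rest.
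\end{proof}

The vector $\zeta$ is annihilated by $\pi(J)$, so it is orthogonal to $\pi(\cA)\cN$. By this remark and \eqref{eq:cut}, Theorem \ref{thm:main} reduces to the following statement.

\begin{thm}\label{thm:restated}
The homomorphism $\sigma_\omega$ extends to a sofic approximation of $\cR$, with $\rho$ equal to the canonical embedding on $L^\infty(\Theta)$, such that:
\begin{enumerate}[(i)]
\item $\ip{\pi(a)\xi,\xi'}=\ip{\pi(E_0(a))\xi,\xi'}$ for all $a\in\cA$ and $\xi,\xi'\in\cN$;
\item the orthogonal complement $\cT$ of $\pi(\cA)\cN$ is a tempered representation of $\cA$.
\end{enumerate}
\end{thm}

\section{The proof of Theorem \ref{thm:restated}}\label{sec:proof}

We start with the mechanism common to both main theorems. In the applications, $\cA_t$ consists of the operators depending on the first $t$ portions of the labels, and $\cB_t$ consists of those not depending on the $t$-th portion. The conclusion has no loss depending on $K$.

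\begin{prop}\label{prop:steps}
Let $\cA$ be any unital $C^*$-algebra, $J$ a closed ideal, and $\pi$ a unital representation of $\cA$ on $\cH$. Let $E_0,\dots,E_K=\id$ be conditional expectations onto unital subalgebras $\cA_0\subseteq\dots\subseteq\cA_K=\cA$, with $E_{t-1}E_t=E_{t-1}$ and $E_t(J)\subseteq J$. Let $T=T^*\in\cA$ and $z\in\bR$. Suppose that for each $t\in[K]$ there is a $C^*$-subalgebra $\cB_t$ such that:
\begin{enumerate}[(a)]
\item $E_t=E_{t-1}$ on $\cB_t$, and the vectors $b\otimes\xi$ with $b\in\cB_t$ have dense span in $\cA\otimes_{E_t}\cH$;
\item $\pi(j^*aj')=\pi(j^*E_{t-1}(a)j')$ for all $a\in\cA$ and $j,j'\in J\cap\cA_{t-1}$;
\item $T\le z+N_t$ for some positive $N_t\in J\cap\cB_t$.
\end{enumerate}
If $T\le z$ on $\cA\otimes_{E_0}\cH$, then $\pi(T)\le z$.
\end{prop}

\begin{proof}
We show by induction that $T\le z$ on $\cA\otimes_{E_t}\cH$. The case $t=K$ is the conclusion. Assume the claim for $t-1$. Let $\cH'$ be the closed span of $\pi(\cA_t)\pi(J\cap\cA_{t-1})\cH$, and let $\cH''=\cH\ominus\cH'$. Both are $\cA_t$-invariant, so
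\[
\cA\otimes_{E_t}\cH=(\cA\otimes_{E_t}\cH')\oplus(\cA\otimes_{E_t}\cH'')
\]
as representations of $\cA$.

The first summand is the closed span of the vectors $b\otimes\pi(j)\xi$ with $b\in\cA$ and $j\in J\cap\cA_{t-1}$. By (b),
\[
\pi(j^*E_t(c^*b)j')=\pi(j^*E_{t-1}(c^*b)j').
\]
These vectors therefore have the same inner products as the vectors with the same names in $\cA\otimes_{E_{t-1}}\cH$. So the first summand is isomorphic to a subrepresentation of that space, and $T\le z$ on it.

By (a), the second summand is the closed span of the vectors $b\otimes\xi$ with $b\in\cB_t$ and $\xi\in\cH''$. For these,
\[
\ip{N_tb\otimes\xi,b\otimes\xi}=\ip{\pi(E_{t-1}(b^*N_tb))\xi,\xi}=0,
\]
because $E_{t-1}(b^*N_tb)\in J\cap\cA_{t-1}$ maps $\cH$ into $\cH'$. Hence $N_t$ acts as zero on the second summand, and (c) gives $T\le z$ there.
\end{proof}

We return to the algebra $\cA$ of Section \ref{sec:background}. Take $(B,\nu)$ to be the space of Brownian paths on $[0,1]$ started at $0$. For $s\in[0,1]$, let $E_s$ be the conditional expectation on $L^\infty(X)$ given $H$ and the restrictions of all paths to $[0,s]$. By Lemma \ref{lem:ucp}, it extends to a conditional expectation of $\cA$ onto a subalgebra $\cA_s$, and $E_s(J)\subseteq J$.

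Call a bounded Borel function $h$ on $\{0,1\}^G\times B^G$ \emph{local} if it depends only on the coordinates in a finite set $F\subseteq G$. To compute $E_sh$ on $X$, one replaces the increments after time $s$ by fresh ones and integrates. One fresh path is used for each class of the relation
\[
g\sim g'\iff g'g^{-1}\in H\qquad(g,g'\in F).
\]
We use this rule to define $E_sh$ on all of $\{0,1\}^G\times B^G$, with the value $0$ where $\sim$ is not an equivalence relation. It is a local function that depends on the paths only up to time $s$.

For $i$ outside a set of size $o(d_n)$, the relation $\sim$ for $H=S_n(i)$ says exactly that $\sigma_n(g)^{-1}i=\sigma_n(g')^{-1}i$. For such $i$, and for $x\in B^{d_n}$ with law $\nu^{\otimes d_n}$, we have
\begin{equation}\label{eq:mean}
\bE\big[h(\phi_x(i))\,\big|\,x|_{[0,s]}\big]=(E_sh)(\phi_x(i)).
\end{equation}

Fix a countable unital $*$-algebra $\cD$, over $\mathbb Q(\sqrt{-1})$, of local functions. We take it to generate the Borel $\sigma$-algebra, to contain the functions $1_{\{g\in H\}}$, and to be invariant under $G$ and under $E_s$ for dyadic $s$. Part (i) of the next lemma is essentially the construction of \cite[Section 4]{HKE}. The new point is part (ii).

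\begin{lemm}\label{lem:generic}
There are sets $\Omega_n\subseteq B^{d_n}$ with $\nu^{\otimes d_n}(\Omega_n)\to1$ such that, whenever $x_n\in\Omega_n$ for all large $n$:
\begin{enumerate}[(i)]
\item the formula $\rho(h)=(h\circ\phi_{x_n})_{n\to\omega}$, $h\in\cD$, defines a sofic approximation of $\cR$ extending $\sigma_\omega$;
\item if $s\in[0,1)$ is dyadic and $\cN_s$ is the closed span of $\pi(J\cap\cA_s)L^2(\cL)$, then
\[
\ip{\pi(a)w,w'}=\ip{\pi(E_s(a))w,w'}\qquad(a\in\cA,\ w,w'\in\cN_s).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $h\in\cD$, a dyadic $s$, and $M\in\bN$. Put $q_M(c)=\min(|c|,M)^2$ for $c\in\bC$, and
\[
\Psi_n(w)=\frac1{d_n}\sum_i(h-E_sh)(\phi_x(i))\,q_M(w(i))\qquad(w\in\bC^{d_n}).
\]
This function is $4M\|h\|_\infty$-Lipschitz for $\|\cdot\|_2$, where $\|h\|_\infty=\sup|h|$. We claim that there is $\theta=\theta(h,M)>0$ with the following property. If $W_n\subseteq\bC^{d_n}$ is a subspace depending measurably on $x|_{[0,s]}$, then with probability tending to one
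\begin{equation}\label{eq:event}
\dim W_n\le\theta d_n\quad\Longrightarrow\quad|\Psi_n(w)|\le1/M\ \text{ for all }w\in W_n\text{ with }\|w\|_2\le M.
\end{equation}

To see this, condition on $x|_{[0,s]}$. By \eqref{eq:mean}, the conditional mean of $\Psi_n(w)$ is $o(1)$, uniformly in $w$ and in the conditioning. Changing the future of one path changes $\Psi_n(w)$ by at most $2|F|\|h\|_\infty M^2/d_n$. The bounded differences inequality \cite{McD} gives, for large $n$,
\[
\mathbb P\big(|\Psi_n(w)|>1/(2M)\,\big|\,x|_{[0,s]}\big)\le4e^{-cd_n},\qquad c=c(h,M)>0.
\]
By the Lipschitz bound, it suffices to control $\Psi_n$ on a net in the ball of $W_n$ with at most $C^{\dim W_n}$ points, where $C=C(h,M)$. Any $\theta$ with $C^\theta\le e^{c/2}$ proves the claim.

We apply the claim to countably many sequences of subspaces. The first is $W_n=\bC1$. The others are indexed by the finite sums $a=\sum_gh_gu_g$ with $h_g\in E_s(\cD)$. For these we put $a_n=\sum_g(h_g\circ\phi_x)\sigma_n(g)$, and let $W_n(a,M)$ be the spectral subspace of $a_na_n^*$ for $(M^{-4},\infty)$. A diagonal argument gives sets $\Omega_n$ of probability tending to one such that each of these countably many instances of \eqref{eq:event}, over all $h,s,M$, holds on $\Omega_n$ for large $n$. Fix $x_n\in\Omega_n$.

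(i): Take $s=0$ and $w=1$ in \eqref{eq:event}. Since $E_0h$ depends on finitely many coordinates of $H$,
\[
\lim_{n\to\omega}\frac1{d_n}\sum_ih(\phi_{x_n}(i))=\int E_0h\,d\Theta=\int h\,d\mu.
\]
So $\rho$ is a $*$-homomorphism preserving integrals, and it descends to the image of $\cD$ in $L^\infty(X)$. Applying the same equality to $h1_{\{g\in H\}}$ gives the trace identity. Covariance holds because $h(\phi_{x_n}(\sigma_n(g)^{-1}i))=h(g^{-1}\phi_{x_n}(i))$ for all but $o(d_n)$ points $i$. The criterion recalled in Section \ref{sec:background} now applies.

(ii): Let $w=\pi(j)v$, where $j\in J\cap\cA_s$ and $v=(v_n)_{n\to\omega}$ with $\|v_n\|_\infty\le1$. Fix $h\in\cD$ and $M>\|w\|_2+1$, and put $\delta=M^{-2}$. Approximate $j$ in norm by a finite sum in $\cA_s$, and approximate the coefficients of that sum in $L^2(\mu)$ by elements of $E_s(\cD)$. Since $\tau(j^*j)=0$, we obtain $a$ as above with
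\[
\|\pi(a)v-w\|_2<\delta,\qquad\tau(a^*a)<\theta\delta^2.
\]
By (i), for $\omega$-almost all $n$,
\[
\dim W_n(a,M)\le\delta^{-2}d_n\tr(a_n^*a_n)\le\theta d_n.
\]
The projection of $a_nv_n$ onto $W_n(a,M)$ is within $\delta$ of $a_nv_n$, and it has norm at most $M$ for $\omega$-almost all $n$. Thus \eqref{eq:event} and the Lipschitz bound give
\[
\Big|\int_\cL\rho(h-E_sh)\,q_M(w)\Big|\le\frac1M+8M\|h\|_\infty\delta.
\]
Letting $M\to\infty$ yields $\ip{\rho(h-E_sh)w,w}=0$.

An approximate unit of $J\cap\cA_s$ shows that the vectors $w$ just considered are dense in $\cN_s$. By polarization and normality, the compression of $\rho(h-E_sh)$ to $\cN_s$ vanishes for all $h\in L^\infty(X)$. As $\cN_s$ is $G$-invariant, (ii) follows.
\end{proof}

To obtain hypothesis (c), we need to know that a short time interval has little effect on a measurable function. This holds after smoothing. Let $P_\delta$ be the Ornstein--Uhlenbeck operator
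\[
(P_\delta f)(H,x)=\bE\,f\big(H,e^{-\delta}x+\sqrt{1-e^{-2\delta}}\,x'\big),
\]
where $x'$ is an independent copy of $x$ given $H$. For $K$ a power of $2$ and $t\in[K]$, let $E^t$ be the conditional expectation that integrates out the increments of all paths over $[(t-1)/K,t/K]$. Lemma \ref{lem:ucp} applies to $P_\delta$ and to $E^t$.

\begin{lemm}\label{lem:smooth}
For $f\in L^\infty(X)$ and $\delta,\eta>0$,
\[
\lim_{K\to\infty}\sum_{t=1}^K\mu\big(|P_\delta f-E^tP_\delta f|>\eta\big)=0.
\]
\end{lemm}

\begin{proof}
Fix $H$ and work on the Gaussian space over $H$. Put $Q_t=1-E^t$ and $f'=P_{\delta/2}f$. Choose an orthonormal basis of Gaussian variables, each belonging to one of the $K$ time intervals. A product of Hermite polynomials of total degree $k$ in these variables is an eigenvector of $P_{\delta/2}$ with eigenvalue $e^{-\delta k/2}$. It is fixed by at most $k$ of the $Q_t$ and annihilated by the others. Hence
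\[
\sum_t\|Q_tf'\|_2^2\le\sup_k\big(ke^{-\delta k}\big)\|f\|_\infty^2\le\delta^{-1}\|f\|_\infty^2.
\]
Moreover $\max_t\|Q_tf'\|_2\to0$ as $K\to\infty$. Indeed, for a Lipschitz function of finitely many values of the paths this maximum is $O(K^{-1/2})$, and such functions are dense in $L^2$.

Nelson's hypercontractivity theorem \cite[Chapter 5]{Jan} says that $P_{\delta/2}$ is a contraction from $L^2$ to $L^p$ for $p=1+e^\delta>2$. Therefore
\[
\sum_t\|Q_tP_\delta f\|_p^p\le\sum_t\|Q_tf'\|_2^p\le\delta^{-1}\|f\|_\infty^2\max_t\|Q_tf'\|_2^{p-2}\longrightarrow0.
\]
The right side is bounded independently of $H$ and $K$. Integrate over $H$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restated}]
Use an extension given by Lemma \ref{lem:generic}. Part (i) is the case $s=0$ of Lemma \ref{lem:generic}(ii).

For (ii), let $a=\sum_{g\in F}f_gu_g$ be a self-adjoint finite sum with $\lambda(a)\le z$. It suffices to prove that $\pi(a)\le z$ on $\cT$. Fix $\delta,\eta>0$ and a power $K$ of $2$. Put
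\[
D=\bigcup_{t\in[K]}\bigcup_{g\in F}\{|P_\delta f_g-E^tP_\delta f_g|>\eta\},\qquad T=P_\delta(a)-\eta^{-1}1_D.
\]
We apply Proposition \ref{prop:steps} to $\cH=\cT$, the expectations $E_{t/K}$, and $\cB_t=E^t(\cA)$.

Independence of increments, given $H$, shows that $E_{t/K}=E_{(t-1)/K}$ on $\cB_t$. Every $f\in L^\infty(X)$ is a bounded limit in measure of finite sums $f_m$ of products $f'f''$ of functions $f'\in\cB_t$ and $f''\in\cA_{t/K}$. Normality gives
\[
\|(f-f_m)\otimes\xi\|^2=\ip{\rho(E_{t/K}|f-f_m|^2)\xi,\xi}\to0.
\]
Since $f'f''u_g\otimes\xi=f'\otimes\pi(f''u_g)\xi$, this proves (a). Hypothesis (b) is Lemma \ref{lem:generic}(ii).

For (c), put $b=P_\delta(a)-E^tP_\delta(a)$. It is self-adjoint, with $\|b\|\le2\sum_g\|f_g\|_\infty$ and $\|1_{D^c}b\|\le|F|\eta$. Since $1_Db+b1_D\le\eta^{-1}1_D+\eta b^2$, we get
\[
b\le C\eta+\eta^{-1}1_D,
\]
where $C$ depends only on $a$. Also $a\le z+(a-z)_+$ and $(a-z)_+\in J$. Hence
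\[
T\le E^tP_\delta(a)+C\eta\le z+C\eta+N_t,\qquad N_t=E^tP_\delta\big((a-z)_+\big)\in J\cap\cB_t.
\]
This is (c), with $z+C\eta$ in place of $z$.

Finally, $J\cap\cA_0$ annihilates $\cT\subseteq\cN^\perp$. By \eqref{eq:ind} and the last display, $T\le z+C\eta$ on $\cA\otimes_{E_0}\cT$. The proposition now gives
\[
\pi(P_\delta(a))-\eta^{-1}\rho(1_D)\le z+C\eta\quad\text{on }\cT.
\]
Let $K\to\infty$. By Lemma \ref{lem:smooth}, $\rho(1_D)\to0$ strongly. Next let $\eta\to0$, and then $\delta\to0$. Since $\pi(P_\delta(a))\to\pi(a)$ strongly, we conclude that $\pi(a)\le z$ on $\cT$.
\end{proof}

\section{The proof of Theorem \ref{thm:strong}}\label{sec:strong}

We first prove a statement that involves no group. Let $V_n$ be finite metric spaces with $|V_n|\to\infty$, where infinite distances are allowed. Assume that for each $r$ the balls of radius $r$ have size bounded independently of $n$. In this section $\ell^2(V_n)$ carries counting measure, $e_i$ are its basis vectors, and $\one$ is the constant unit vector. A \emph{labelling} $y$ assigns a sequence of bits in $\{\pm1\}^\bN$ to each point of $V_n$. Expectations refer to independent uniform bits.

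\begin{defn}
A random vector $v(y)\in\ell^2(V_n)$ is \emph{$r$-local} if its $i$-th entry depends only on the first $r$ bits at the points within distance $r$ of $i$. A random matrix is \emph{$r$-local} if the same holds for its $i$-th row, and its $(i,k)$ entry vanishes when $\dist(i,k)>r$.

A sequence of random matrices is \emph{local} if it is $r$-local for one $r$ and has uniformly bounded entries. A sequence of random vectors is \emph{local} if it is $r$-local for one $r$ and $\bE\|v_n\|^2$ is bounded.
\end{defn}

Let $\fA$ be the closure of the local sequences of matrices in the $C^*$-ultraproduct of the algebras of continuous matrix-valued functions of $y$. Its norm is $\lim_{n\to\omega}\sup_y\|a_n(y)\|$. Let $\cF$ be the Hilbert space obtained from the local sequences of vectors and the form $\lim_{n\to\omega}\bE\ip{v_n,v_n'}$. It contains $\cH_\omega=\prod_{n\to\omega}\ell^2(V_n)$ as the deterministic vectors. Multiplication gives a representation $\Pi$ of $\fA$ on $\cF$. Evaluation at a sequence of labellings $(y_n)$ gives a representation $\pi$ of $\fA$ on $\cH_\omega$.

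\begin{thm}\label{thm:local}
For every separable unital $C^*$-subalgebra $\cC\subseteq\fA$ there are labellings $y_n$ such that, for all $a\in\cC$,
\[
\ip{\pi(a)\one,\one}=\ip{\Pi(a)\one,\one},\qquad
\big\|\pi(a)|_{\cH_\omega\ominus\pi(\cC)\one}\big\|\le\big\|\Pi(a)|_{\cF\ominus\Pi(\cC)\one}\big\|.
\]
\end{thm}

We use the following case of a theorem of Kyng, Luh and Song \cite[Theorem 1.4]{KLS}, which refines \cite{MSS}. For finitely many vectors $w_s\in\bC^N$ there are signs $y_s$ with
\begin{equation}\label{eq:KLS}
\Big\|\sum_sy_sw_sw_s^*\Big\|\le4\Big\|\sum_s\|w_s\|^2w_sw_s^*\Big\|^{1/2}.
\end{equation}

\begin{lemm}\label{lem:KS}
For all $r,k$ there is $C$, independent of $n$, with the following property. Let $a_1,\dots,a_k$ be $r$-local random matrices on $V_n$ with entries bounded by $1$. Let $Q\colon\bC^N\to\ell^2(V_n)$ be a contraction and put $\theta=\max_i\|Q^*e_i\|$. Then some labelling $y$ satisfies
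\[
\|Q^*(a_l(y)-\bE a_l)Q\|\le C\theta\qquad(l\in[k]).
\]
\end{lemm}

\begin{proof}
Split the relevant bits $V_n\times[r]$ into a bounded number of classes, so that two bits in one class sit at points more than $4r$ apart. We fix the classes one at a time. It suffices to control the change of the conditional expectations at each stage.

Each matrix entry involves at most one bit $s$ of the current class. So the change for $a_l$ has the form $\sum_sy_sW_{l,s}$. Here $W_{l,s}$ has entries bounded by $1$ and is supported on $B_s\times B_s$, where $B_s$ is the ball of radius $2r$ around the location of $s$. These balls are disjoint.

List the basis vectors of $\ell^2(B_s)$ as $e_{s,1},\dots,e_{s,m}$, padding with zeros to a common bounded length. Let $w_s$ be the direct sum of all the vectors $Q^*e_{s,p}$ and $Q^*W_{l,s}e_{s,p}$, for $p\in[m]$ and $l\in[k]$. Then $\|w_s\|=O(\theta)$, and disjointness of the balls gives $\|\sum_sw_sw_s^*\|=O(1)$. By \eqref{eq:KLS}, there are signs with $\|\sum_sy_sw_sw_s^*\|=O(\theta)$. The matrix
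\[
Q^*\Big(\sum_sy_sW_{l,s}\Big)Q=\sum_{p=1}^m\sum_sy_s(Q^*W_{l,s}e_{s,p})(Q^*e_{s,p})^*
\]
is a sum of $m$ blocks of $\sum_sy_sw_sw_s^*$, so its norm is also $O(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 1: the algebras.}
For each $m$, colour $V_n$ with a number of colours independent of $n$, so that distinct points within distance $m$ get different colours. A \emph{batch of level $m$} is the sequence of subsets of $V_n$ obtained by specifying the first $m$ colours. Order the batches of each level lexicographically. A \emph{cut} is the union of an initial segment of the batches of some level. The cuts form a countable chain. For a cut $U$, let $E_U$ integrate out the labels outside $U$.

Let $S$ be a batch. Every local $a$ is a finite sum of products $bc$ of local sequences, where $b$ does not depend on the labels in $S$ and $c$ is diagonal and depends only on them. To see this, expand each column of $a$ in monomials in the boundedly many bits from $S$ that it involves. For $r,\ell\in\bN$ define also the deterministic diagonal matrices
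\begin{equation}\label{eq:cutoff}
\alpha=\cos\varphi,\qquad\beta=\sin\varphi,\qquad\varphi(i)=\frac\pi2\min\Big(1,\frac{(\dist(i,S)-r)_+}{\ell}\Big).
\end{equation}

Choose a countable unital $*$-algebra $\cD$ of local sequences, over $\mathbb Q(\sqrt{-1})$, whose closure $\cA$ contains $\cC$. By repeatedly enlarging it, we may assume that it contains all the matrices \eqref{eq:cutoff}, is invariant under every $E_U$, and contains the factors of one decomposition as above for each of its elements and each batch. Let
\[
J=\Big\{a\in\cA:\lim_{n\to\omega}\sup_{y,i}\|a_n(y)e_i\|=0\Big\}
\]
be the set of ghost operators. It is clearly a closed left ideal. It is a right ideal because columns of local matrices have boundedly many nonzero entries. Hence $J=J^*$. Also $E_U(J)\subseteq J$.

\emph{Step 2: the labels.}
We choose $(y_n)$ so that, for all $a\in\cA$, all cuts $U$, and all $j,j'\in J\cap E_U(\cA)$,
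\begin{equation}\label{eq:generic}
\pi(j^*aj')=\pi(j^*E_U(a)j'),\qquad\ip{\pi(a)\one,\one}=\ip{\pi(E_\varnothing a)\one,\one}.
\end{equation}
By separability and a diagonal argument, it suffices to satisfy finitely many of these conditions, with $a\in\cD$. The cuts involved all occur among the cuts $\varnothing=U_0\subseteq\dots\subseteq U_K$ of a single level. Represent each $j$ and $j'$ by a bounded sequence depending only on the labels in its cut.

Choose the labels one batch at a time. Suppose that those in $U_{t-1}$ are fixed. Form $Q_n$ by placing side by side the vector $\one$ and the matrices $j_n,j_n'$ whose cuts lie in $U_{t-1}$. These matrices are already determined. The norms $\|Q_n\|$ are bounded, and $\max_i\|Q_n^*e_i\|\to0$ along $\omega$. After rescaling, Lemma \ref{lem:KS} gives labels on $U_t\setminus U_{t-1}$ with
\[
\lim_{n\to\omega}\big\|Q_n^*\,(E_{U_t}a-E_{U_{t-1}}a)_n(y_n)\,Q_n\big\|=0
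\]
for the finitely many $a$ in question. Summing over the relevant $t$ gives \eqref{eq:generic}. The first assertion of the theorem follows.

\emph{Step 3: the norm estimate.}
Put $\cF^\circ=\cF\ominus\Pi(\cC)\one$. Let $a\in\cC$ be self-adjoint, with $\Pi(a)\le z$ on $\cF^\circ$. We must show that $\pi(a)\le z$ on $\cH_\omega\ominus\pi(\cC)\one$.

By \eqref{eq:generic}, the cyclic representation $\cM=\overline{\pi(\cA)\one}$ is isomorphic to $\overline{\Pi(\cA)\one}$ by a map fixing $\one$. This gives the inequality on $\cM\ominus\pi(\cC)\one$. It remains to treat $\cH=\cH_\omega\ominus\cM$. The map $b\otimes\xi\mapsto\Pi(b)\xi$ embeds $\cA\otimes_{E_\varnothing}\cH$ in $\cF$. Its image lies in $\cF^\circ$, since
\[
\ip{\Pi(b)\xi,\Pi(c)\one}=\ip{\xi,\pi(E_\varnothing(b^*c))\one}=0.
\]
Fix $\varepsilon>0$ and a self-adjoint $T\in\cD$ with $a-\varepsilon\le T\le a$. Then $T\le z$ on $\cA\otimes_{E_\varnothing}\cH$. Say that $T$ is $r$-local.

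For every $R$ we have
\begin{equation}\label{eq:balls}
\lim_{n\to\omega}\sup_{y,\xi}\ip{T_n(y)\xi,\xi}\le z,
\end{equation}
where $\xi$ runs over the unit vectors supported in a ball of radius $R$. Indeed, take nearly maximizing $y_n',\xi_n$. Multiply $\xi_n$ by the indicator of the event that $y$ and $y_n'$ have the same first $r$ bits on the concentric ball of radius $R+r$. This event has probability bounded below, so we obtain a nonzero vector of $\cF$. It lies in $\cF^\circ$, since it has bounded support and the entries of $b_n\one$ are $O(|V_n|^{-1/2})$ for local $b$. Testing $T$ on this vector gives \eqref{eq:balls}.

Apply \eqref{eq:balls} to the vectors $p(T_n(y))e_i$, where $p$ is a polynomial, and let $p$ approximate $(\,\cdot-z)_+$ uniformly. We obtain
\[
\lim_{n\to\omega}\sup_{y,i}\ip{(T_n(y)-z)_+^3e_i,e_i}=0.
\]
Thus $(T-z)_+^{3/2}\in J$, and $T\le z$ in $\cA/J$.

Now let $S$ be a batch of level $3r+2\ell$, and take $\alpha,\beta$ from \eqref{eq:cutoff}. We use IMS localization. The $(i,k)$ entry of $T-\alpha T\alpha-\beta T\beta$ is $T_{ik}(1-\cos(\varphi(i)-\varphi(k)))$. This operator therefore has norm $O(\ell^{-2})$, uniformly in $S$. Fix $\ell$ so that its norm is at most $\varepsilon$.

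The operator $\alpha T\alpha$ is block diagonal over the balls of radius $r+\ell$ around the points of $S$. So $\alpha T\alpha\le z\alpha^2$ by \eqref{eq:balls}, and
\[
T\le z+\varepsilon+N_S,\qquad N_S=\big(\beta(T-z)\beta\big)_+\in J.
\]
Since $\beta$ vanishes within distance $r$ of $S$, the operator $N_S$ does not depend on the labels in $S$.

Apply Proposition \ref{prop:steps} to $\cH$ and the cuts of level $3r+2\ell$. Let $\cB_t$ be generated by the local elements of $\cA$ that do not depend on the $t$-th batch. Hypothesis (a) follows from Step 1, hypothesis (b) is \eqref{eq:generic}, and we have just verified (c) with $z+\varepsilon$. Hence $\pi(a)\le z+2\varepsilon$ on $\cH$. Let $\varepsilon\to0$.
\end{proof}

To deduce Theorem \ref{thm:strong}, we must deal with the fixed points of the permutations $\sigma_n(g)$, which are no longer negligible. We do so by slowly shrinking the labels to zero near them.

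\begin{proof}[Proof of Theorem \ref{thm:strong}]
Fix a proper length function $|\cdot|$ on $G$. Give $V_n=[d_n]$ the metric $\dist(i,k)=\inf\{|g|:\sigma_n(g)i=k\}$. Let $Z_n$ be the set of points fixed by some $\sigma_n(g)$ with $0<|g|\le\ell_n$. Here $\ell_n\to\infty$ so slowly that the $\ell_n$-neighbourhood of $Z_n$ has $o(d_n)$ points. Put
\[
\vartheta_n(i)=\min(1,\dist(i,Z_n)/\ell_n).
\]
The diagonal element $\vartheta=(\vartheta_n)$ is central in $\fA$, and $\Pi(\vartheta)\one=\one$.

Read each sequence of bits as the binary expansion of a number in $[0,1]$. For a finite sum $a=\sum_gf_gu_g$ with continuous coefficients, put
\[
\iota(a)_n(y)=\sum_g(f_g\circ\phi_{\vartheta_ny})\sigma_n(g),\qquad
\iota'(a)_n(y)=\sum_g(f_g\circ\phi_y)\sigma_n(g).
\]
By uniform continuity, $\iota$ and $\iota'$ are $*$-homomorphisms into $\fA$. Apply Theorem \ref{thm:local} to the closure $\cC$ of the range of $\iota$, and set $x_n=\vartheta_ny_n$. We have $\ip{\Pi(\iota(f))\one,\one}=\int f\,d\mu$ for $f\in C(X)$. Since $(\sigma_n)$ is a sofic approximation, the criterion of Section \ref{sec:background} shows that $(x_n)$ defines an extension of $\sigma_\omega$. Moreover $\overline{\pi(\cC)\one}=\rho(L^2(X))$.

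Let $a$ be self-adjoint with $\lambda(a)\le z$, and let $v\in\cF^\circ=\cF\ominus\Pi(\cC)\one$. By Theorem \ref{thm:local}, it suffices to show that $\ip{\Pi(\iota(a))v,v}\le z\|v\|^2$.

Fix $M\in\bN$ and continuous real functions $\psi_0,\dots,\psi_M$ on $[0,1]$ with $\sum_m\psi_m^2=1$ and $\psi_m(t)=0$ for $|t-m/M|\ge1/M$. Put $v_m=\Pi(\psi_m(\vartheta))v\in\cF^\circ$. Let $a^{(m)}$ have coefficients $x\mapsto f_g(\frac mMx)$. Equivariant endomorphisms of $C(X)$ extend to the reduced crossed product, which embeds in $L(\cR)$. So $\lambda(a^{(m)})\le z$. By centrality of $\vartheta$ and uniform continuity,
\begin{equation}\label{eq:layers}
\ip{\Pi(\iota(a))v,v}=\sum_{m=0}^M\ip{\Pi(\iota'(a^{(m)}))v_m,v_m}+o(1)\|v\|^2\qquad(M\to\infty).
\end{equation}
We claim that the $m$-th term is at most $z\|v_m\|^2$.

For $m=0$ we have $a^{(0)}\in\bC G$. The vector $v_0$ is a limit of local sequences supported on $\{\vartheta_n<1\}$, a set of size $o(d_n)$. Vectors with such supports are asymptotically orthogonal to $\one$. Strong convergence, applied for each $y$, proves the claim.

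For $m\ge1$, the vector $v_m$ lies in the closure $\cF'$ of the local sequences supported outside $Z_n$. Let $(w_n)$ be such a sequence, say $r$-local. For large $n$ and $i\notin Z_n$, the map $g\mapsto\sigma_n(g)^{-1}i$ is injective on any fixed ball of $G$. Hence $w_n(y)(i)=w_{n,i}(\phi_y(i))$ almost surely, for a unique function $w_{n,i}\in L^2(X)$ of the first $r$ bits of the coordinates $|g|\le r$. These functions lie in a fixed finite-dimensional space. The map $(w_n)\mapsto(\sum_iw_{n,i}\otimes e_i)$ therefore defines an isometry
\[
\cF'\longrightarrow L^2(X)\otimes\cH_\omega.
\]
By the same injectivity and the equivariance of $\phi_y$, it carries the quadratic form of $\Pi(\iota'(b))$ to that of $b$, for every finite sum $b$. Here $C(X)$ acts on the first factor and $G$ acts diagonally. It sends $\Pi(\iota(f))\one\in\cF'$ to $f\otimes\one$. Thus it sends $v_m$ into $L^2(X)\otimes(\cH_\omega\ominus\bC\one)$. This representation is tempered, by strong convergence and \eqref{eq:ind}. The claim follows.

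Since $\sum_m\|v_m\|^2=\|v\|^2$, letting $M\to\infty$ in \eqref{eq:layers} gives the desired inequality. The upper bound for $\lim_{n\to\omega}\|a_n\|$ follows. For the lower bound, let $(x_n)$ be any sequence giving a sofic approximation. The constant vector generates a copy of $L^2(X)$, and convergence of traces gives $\lim_{n\to\omega}\|a_n\|\ge\|a\|_{L(\cR)}$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:apps}

We return to the notation of Section \ref{sec:background}. In the two corollaries, $(\rho,\widehat\sigma)$ is an extension given by Theorem \ref{thm:main}.

\begin{cor}
Every $a\in\cA$ has the same norm on $L^2(\cL)$ as on $L^2(X)\otimes_\Theta L^2(\cL)$. If $a$ is self-adjoint, then the restrictions of these two operators to their spectral subspaces for $\bR\setminus\operatorname{spec}\lambda(a)$ are unitarily equivalent.
\end{cor}

\begin{proof}
Both representations contain $L^2(X)\otimes_\Theta\cN$. Its complements are $\cT$ and $L^2(X)\otimes_\Theta\cN^\perp$. These are tempered, by Theorem \ref{thm:restated} and \eqref{eq:ind}. They contain the vectors $\zeta$ and $1\otimes\zeta$, where $\zeta$ is given by Lemma \ref{lem:AB}, and both vector states equal $\tau$. So $a$ has the same norm and spectrum as $\lambda(a)$ on each complement.
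\end{proof}

Say that a sofic approximation of $G$ has \emph{optimal spectral gap} if $L^2(\cL)\ominus\bC1$ is weakly contained in $\lambda_G$. This holds for strongly convergent homomorphisms, and it is unaffected by changing the permutations at $o(d_n)$ points.

\begin{cor}
Let $(\sigma_n)$ be a sofic approximation of $G$ with optimal spectral gap.
\begin{enumerate}[(i)]
\item Every $a\in\bC[\cR]$ has norm exactly $\|a\|_{L(\cR)}$ on $L^2(\cL)\ominus\rho(L^2(X))$. No extension of $\sigma_\omega$ gives a smaller value for any $a$.
\item If a countable nonamenable group $\Lambda\le[\cR]$ acts freely and ergodically on $X$, then $\widehat\sigma|_\Lambda$ is a sofic embedding of $\Lambda$ that acts ergodically on $\cL$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\cN\subseteq\bC1$, so $L^2(\cL)\ominus\rho(L^2(X))\subseteq\cT$. Part (i) follows from Theorem \ref{thm:main} and Lemma \ref{lem:AB}.

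In (ii), freeness means that $\tau$ restricts to the canonical trace of $\bC\Lambda$. So $\widehat\sigma|_\Lambda$ is a sofic embedding, and by (i) the representation of $\Lambda$ on $L^2(\cL)\ominus\rho(L^2(X))$ is weakly contained in $\lambda_\Lambda$. It has no nonzero invariant vector, as $\Lambda$ is nonamenable. The invariant vectors in $\rho(L^2(X))$ are constant by hypothesis.
\end{proof}

By the theorem of Gaboriau and Lyons \cite{GL}, a free group $\Lambda$ of rank two as in (ii) exists whenever $G$ is nonamenable. We finish by showing that the choice of extension matters. The example uses the factor map of Ornstein and Weiss \cite{OrW}.

\begin{exam}\label{ex:OW}
Let $G$ be free on $g_1,g_2$, and let $(\sigma_n)$ be a strongly convergent sofic sequence of homomorphisms \cite{BC}. Then $\cN=\bC1$. Use the base $\{\pm1\}^2\times[0,1]$. Choose $t_n\in\{\pm1\}^{d_n}$ and $y_n\in[0,1]^{d_n}$ so that the pairs $(t_n,y_n)$ model the Bernoulli shift with base $\{\pm1\}\times[0,1]$. Label the point $i$ by
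\[
\big(t_n(i)\,t_n(\sigma_n(g_1)^{-1}i),\ t_n(i)\,t_n(\sigma_n(g_2)^{-1}i),\ y_n(i)\big).
\]
On a tree, the products of independent uniform vertex signs along the edges are again independent and uniform. These labels therefore define an extension of $\sigma_\omega$.

Let $f_1,f_2\in L^\infty(X)$ be the two signs at the identity. Put $b=f_1u_{g_1}+f_2u_{g_2}$ and $a=b+b^*$. The vector $t=(t_n)_{n\to\omega}$ satisfies $\pi(a)t=4t$. It is orthogonal to $\rho(L^2(X))$, because reversing all the vertex signs preserves their law and leaves the edge products unchanged. But $\lambda(a)$ is a field of signed adjacency operators of the $4$-regular tree, so its norm is $2\sqrt3<4$. This extension satisfies the conclusion of \cite[Theorem 1.1]{HKE} and fails the conclusion of Theorem \ref{thm:main}.
\end{exam}

\end{document}
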